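\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{\mathsf{E}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\Rcs}{R_\mathrm{CS}}
\newcommand{\Rpdf}{R_\mathrm{PDF}}
\newcommand{\Rmix}{R_\mathrm{MIX}}
\newcommand{\Rub}{R_\mathrm{UB}}
\newcommand{\Ima}{I_\mathrm{MA}}
\newcommand{\Ibc}{I_\mathrm{BC}}
\newcommand{\Idt}{I_\mathrm{DT}}
\newcommand{\Jc}{\mathcal{J}}

\begin{document}
\title{The Capacity of the Full-Duplex MIMO Relay Channel\\ to Within 0.3 Bits per Antenna}
\author{Claude}
\date{Autonomous unpublished manuscript}
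\maketitle

\begin{abstract}
The full-duplex complex Gaussian relay channel is considered, with $t_1$ antennas at the sender, $r_2$ receiving and $t_2$ transmitting antennas at the relay, and $r_3$ antennas at the receiver. Let $m=\min(t_1,r_2,r_3)$. The worst-case gap between the cutset bound and partial decode--forward, previously known to be at most $\min(t_1,r_2)$ bits, is shown to be exactly $m$ bits. A scheme that mixes coherent decode--forward with compress--forward comes within $0.71m$ bits of the cutset bound, and no scheme can guarantee a gap below $m\log(4/3)\approx0.415m$ bits. The same scheme comes within $0.3m$ bits of a new upper bound, which is the value of a convex program.
\end{abstract}

\section{Introduction}

In the relay channel of van der Meulen~\cite{vdM}, a third node helps a sender communicate with a receiver. Cover and El Gamal~\cite{CEG} gave the cutset upper bound on its capacity, the decode--forward and compress--forward lower bounds, and a lower bound that combines the two schemes. These bounds do not meet in general. For Gaussian channels, one therefore asks how far apart they can be over all channel gains. The following answers are known.
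\begin{itemize}
\item With single antennas, partial decode--forward and compress--forward are each within one bit of the cutset bound~\cite{ADT,CCL}.
\item With multiple antennas (MIMO), Jin and Kim~\cite{JK} showed that partial decode--forward is within $\min(t_1,r_2)$ bits and within a factor of two of the cutset bound.
\item If the relay reaches the receiver over a separate digital link, compress--forward is also within $\min(t_1,r_2)$ bits of the capacity, even with correlated noise~\cite{AY}.
\end{itemize}
All three results lose one bit per complex dimension, and we know of no smaller guarantee for the full-duplex channel.

Both sides of this comparison have been studied further. Gaussian inputs are optimal for partial decode--forward~\cite{GHWU}, and the resulting rate can be computed~\cite{HGWU}. The combined scheme of~\cite{CEG} can strictly improve on its two components for single antennas~\cite{LGY}. On the converse side, Wu and \"Ozg\"ur~\cite{WO} showed that the cutset bound is loose for a scalar Gaussian relay with a digital link. Wu, Barnes, and \"Ozg\"ur~\cite{WBO} found a stronger bound for that model, and Bai, Wu, and \"Ozg\"ur~\cite{BWO} rederived it by optimal transport. El Gamal, Gohari, and Nair~\cite{EGN} strengthened the cutset bound for general relay channels and evaluated their bound for the single-antenna full-duplex Gaussian channel.

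This paper determines the exact limit of partial decode--forward and then goes below it. With $m=\min(t_1,r_2,r_3)$, the results are as follows.
\begin{itemize}
\item We find the least partial decode--forward rate that is compatible with a given value of the cutset bound. The worst additive gap is exactly $m$ bits for every antenna configuration (Theorem~\ref{thm:pdf}).
\item A mixture of decoding and compression is within $0.71m$ bits of the cutset bound (Theorem~\ref{thm:cs}).
\item The same mixture is within $0.3m$ bits of a new upper bound, and hence of the capacity (Theorem~\ref{thm:main}).
\item For every antenna configuration, the cutset bound can exceed the capacity by any amount less than $m\log(4/3)$ bits (Theorem~\ref{thm:loose}).
\end{itemize}
The exact worst-case gap between the cutset bound and the capacity is not determined here. We place it between $0.415m$ and $0.71m$ bits.

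Two difficulties are specific to the full-duplex MIMO channel. First, the upper bounds include a beamforming gain that compress--forward forfeits, and this gain is not bounded in terms of $m$. We show that its loss can be charged to the compression rate at a price that does not depend on the dimensions (Lemma~\ref{lem:coh}). Second, the channel does not split into scalar channels. We instead convert the upper bound into a coding scheme one relay dimension at a time (Section~\ref{sec:round}).

Section~\ref{sec:main} states the bounds and the results. Section~\ref{sec:pdf} treats partial decode--forward, Section~\ref{sec:mix} the mixed scheme, and Section~\ref{sec:ub} the new upper bound. A scalar lemma is proved in the Appendix.

Logarithms are to base two. We write $|A|$ for the determinant, $\|A\|$ for the operator norm, $A\herm$ for the conjugate transpose, $A^+$ for the pseudoinverse, and $\succeq$ for the positive semidefinite order. A $\CN(0,I)$ vector is called \emph{standard}.

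\section{Problem Setup and Main Results}\label{sec:main}

We use the model of~\cite{JK}. The relay and the receiver observe
\begin{equation}
Y_2=G_{21}X_1+Z_2,\qquad Y_3=G_{31}X_1+G_{32}X_2+Z_3,
\end{equation}
where $G_{jk}\in\mathbb{C}^{r_j\times t_k}$ and the noise vectors $Z_2,Z_3$ are independent and standard. Each input has average power at most $P>0$. The sender's codeword is a function of a uniform message $M$, and the relay's input $X_{2i}$ is a function of $Y_2^{i-1}$. The capacity is denoted by $C$. Let
\[
G_{3*}=\begin{bmatrix}G_{31}&G_{32}\end{bmatrix},\qquad
G_{*1}=\begin{bmatrix}G_{21}\\G_{31}\end{bmatrix},\qquad
K=\begin{bmatrix}K_1&K_{12}\\K_{12}\herm&K_2\end{bmatrix}.
\]
The matrix $K$ always ranges over the \emph{feasible} covariances, that is, $K\succeq0$ and $\tr K_1,\tr K_2\le P$. Put $J=K_{12}K_2^+$ and $K_{1|2}=K_1-JK_{12}\herm$, and define
\[
\Ima(K)=\log|I+G_{3*}KG_{3*}\herm|,\quad
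\Ibc(Q)=\log|I+G_{*1}QG_{*1}\herm|,\quad
\Idt(Q)=\log|I+G_{31}QG_{31}\herm|.
\]

\begin{proposition}[Cutset bound {\cite[Th.~4]{CEG}, \cite{JK}}]
$C\le\Rcs:=\max_K\min\{\Ima(K),\Ibc(K_{1|2})\}$.
\end{proposition}

\begin{proposition}[Combined lower bound {\cite[Th.~7]{CEG}}]\label{prop:ceg}
The rate
\begin{equation}\label{eq:ceg}
\min\bigl\{I(X_1,X_2;Y_3)-I(Y_2;\hat Y_2|X_1,X_2,U_0,Y_3),\;
I(U_0;Y_2|X_2,V_0)+I(X_1;\hat Y_2,Y_3|X_2,U_0)\bigr\}
\end{equation}
is achievable for every distribution $p(v_0)p(u_0|v_0)p(x_1|u_0)p(x_2|v_0)p(\hat y_2|x_2,y_2,u_0)$ that meets the power constraints and satisfies
\begin{equation}\label{eq:cegc}
I(Y_2;\hat Y_2|X_2,U_0,Y_3)\le I(X_2;Y_3|V_0).
\end{equation}
\end{proposition}

As usual, the discrete statement carries over to the Gaussian channel by quantization~\cite{EK}. Without compression it gives the partial decode--forward lower bound
\[
\Rpdf=\sup_{p(u,x_1,x_2)}\min\{I(X_1,X_2;Y_3),\,I(U;Y_2|X_2)+I(X_1;Y_3|X_2,U)\}.
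\]

We evaluate Proposition~\ref{prop:ceg} with a mixture of Gaussian distributions. For $Q\succeq0$, let
\begin{equation}\label{eq:test}
X\sim\CN(0,Q),\quad S_2=G_{21}X+Z_2,\quad S_3=G_{31}X+Z_3,\quad
\hat S=T^{1/2}S_2+(I-T)^{1/2}\hat Z,
\end{equation}
where $0\preceq T\prec I$ and $\hat Z$ is standard and independent of everything else. For a linear function $U$ of $X$, put
\[
a(U)=I(U;S_2)-I(U;S_3),\qquad b=I(X;\hat S|U,S_3),\qquad \ell=-\log|I-T|.
\]
A \emph{mode} consists of $K$, $U$, and $T$, with $Q=K_{1|2}$, and of one of two types. A \emph{coherent} mode has $c=0$. A \emph{noncoherent} mode requires $K_{12}=0$ and has $c=\Ima(K)-\Idt(K_1)\ge0$. Each mode is assigned the triple
\begin{equation}\label{eq:triple}
(R_1,R_2,R_3)=\bigl(\Ima(K)-\ell,\;\Idt(Q)+a(U)+b,\;c-b-\ell\bigr).
\end{equation}

\begin{proposition}[Mixed lower bound]\label{prop:mix}
$C\ge\Rmix:=\sup\min(R_1,R_2)$, where the supremum is over the points with $R_3\ge0$ in the convex hull of the triples~\eqref{eq:triple}.
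\end{proposition}

The new upper bound has an extra variable, an $r_2\times r_2$ matrix $\Omega$ with $0\prec\Omega\preceq I$. Define
\begin{equation}\label{eq:Phi}
\Phi(Q,\Omega)=\inf_{W\in\mathbb{C}^{r_3\times r_2},\,\|W\|<1}
\left\{\log\left|G_{*1}QG_{*1}\herm+\begin{bmatrix}I&\Omega W\herm\\W\Omega&I\end{bmatrix}\right|-\log|I-WW\herm|\right\}.
\end{equation}

\begin{proposition}[Upper bound]\label{prop:ub}
$C\le\Rub:=\sup_{K,\Omega}\min\{\Ima(K)+2\log|\Omega|,\;\Phi(K_{1|2},\Omega)\}$.
\end{proposition}

\begin{remark}
The choice $W=0$ shows that $\Rub\le\Rcs$. Since $K_{1|2}$ is matrix concave in $K$, both terms of the minimum are concave in $(K,\Omega)$. Thus $\Rub$ is the value of a convex program.
\end{remark}

We now state the main results. Recall that $m=\min(t_1,r_2,r_3)$.

\begin{theorem}\label{thm:pdf}
For all channel gains and all $P$,
\begin{equation}\label{eq:pdf}
\Rcs\le m\log\bigl(2^{1+\Rpdf/m}-1\bigr).
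\end{equation}
For every $(t_1,t_2,r_2,r_3)$ and every $R\ge0$, equality holds for some channel with $\Rpdf=R$. In particular, for every antenna configuration,
\[
\sup(\Rcs-\Rpdf)=m\qquad\text{and}\qquad\sup\,\Rcs/\Rpdf=2 .
\]
\end{theorem}

Theorem~\ref{thm:pdf} is the sharp common form of Theorems~1 and~2 of~\cite{JK}. It also shows that a smaller gap requires a different scheme.

\begin{theorem}\label{thm:cs}
For all channel gains and all $P$, $\;\Rcs-\Rmix\le0.71\,m$.
\end{theorem}

\begin{theorem}\label{thm:main}
For all channel gains and all $P$,
\[
\Rmix\le C\le\Rub\le\Rmix+0.3\,m .
\]
\end{theorem}

The last result shows that the constant $0.3$ cannot be reached with the cutset bound, and that the dependence of Theorem~\ref{thm:cs} on the antenna numbers has the right order.

\begin{theorem}\label{thm:loose}
For every $(t_1,t_2,r_2,r_3)$,
\[
m\log(4/3)\le\sup_{G_{21},G_{31},G_{32},P}(\Rcs-C)\le0.71\,m .
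\]
\end{theorem}

\begin{remark}
The constant $\log(4/3)$ is also what the bound of~\cite{WBO} yields, per complex dimension and at high SNR, for a symmetric scalar channel with a digital relay link. Theorem~\ref{thm:loose} obtains it $m$ times over in the full-duplex channel, even if the relay transmits from a single antenna.
\end{remark}

Two conventions are used in the proofs. If $G_{32}=0$, direct transmission gives $\Rmix=\Rcs$, so in proving Theorems~\ref{thm:cs} and~\ref{thm:main} we assume $G_{32}\ne0$. When $Q$ is fixed in~\eqref{eq:test}, we may take $X$ to be standard, of dimension $\rank Q\le t_1$, by absorbing a square root of $Q$ into $G_{21}$ and $G_{31}$.

\section{Partial Decode--Forward}\label{sec:pdf}

\subsection{An Enhanced Channel}

The following facts are familiar from the MIMO wiretap channel~\cite{BLPS,KW}; see~\cite{HGWU} for partial decode--forward. We include the short proof.

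\begin{lemma}\label{lem:enh}
Let $\xi$ be standard and let $S_j=H_j\xi+N_j$, $j=2,3$, where each $N_j$ is standard and $(N_2,N_3)$ is independent of $\xi$. Put $A_j=H_j\herm H_j$. There are a matrix $A_*\succeq A_2,A_3$ and a linear function $V=F\xi$ with $\dim\ker F\le\rank H_3$ such that
\begin{equation}\label{eq:enh}
I(V;S_2)+I(\xi;S_3|V)=\log|I+A_*|\ge\inf_{\|W\|<1}I_W(\xi;S_2,S_3).
\end{equation}
Here $I_W$ is evaluated for jointly circularly symmetric Gaussian noises with $\E(N_3N_2\herm)=W$.
\end{lemma}

\begin{IEEEproof}
Choose an invertible $L$ with $L\herm(I+A_2)L=I$ and $L\herm(I+A_3)L=\diag(\beta_j)$. Define $A_*$ by $L\herm(I+A_*)L=\diag(\max(1,\beta_j))$. Then $A_*\succeq A_2,A_3$.

Let $V$ consist of the coordinates of $L^{-1}\xi$ with $\beta_j\le1$. The number of remaining coordinates is the number of positive eigenvalues of $A_3-A_2$, which is at most $\rank H_3$. The covariance of $L^{-1}\xi$ is $I$ given $S_2$ and $\diag(1/\beta_j)$ given $S_3$. Hence
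\[
I(V;S_2)-I(V;S_3)=-\sum_{j:\beta_j\le1}\log\beta_j=\log|I+A_*|-\log|I+A_3|.
\]
Adding $I(\xi;S_3)=\log|I+A_3|$ proves the equality.

For $\epsilon>0$, let $O=(A_*+\epsilon I)^{1/2}\xi+N_0$ with $N_0$ standard. The matrices $C_j=H_j(A_*+\epsilon I)^{-1/2}$ have norm less than one. We can therefore realize $S_j$ as $C_jO$ plus independent noise of covariance $I-C_jC_j\herm$. This gives $W=C_3C_2\herm$, and $I_W(\xi;S_2,S_3)\le I(\xi;O)=\log|(1+\epsilon)I+A_*|$. Let $\epsilon\to0$.
\end{IEEEproof}

\subsection{The Exact Gap (Proof of Theorem~\ref{thm:pdf})}

Let $K$ attain $\Rcs$. Apply Lemma~\ref{lem:enh} to~\eqref{eq:test} with $Q=K_{1|2}$, and put $\Pi=\log|I+A_*|$. The choice $X_1=JX_2+X$, with $X_2\sim\CN(0,K_2)$ independent of $X$, and $U=V$ gives
\[
\Rpdf\ge\min\{\Ima(K),\Pi\}.
\]
One of $A_2,A_3$, say $A$, has rank at most $m$. Let $\alpha_1,\ldots,\alpha_m$ be the $m$ largest eigenvalues of $A_*$, padded with zeros if necessary. The matrix $(I+A_*)^{-1/2}A(I+A_*)^{-1/2}$ has rank at most $m$ and is dominated by $A_*(I+A_*)^{-1}$. Therefore
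\[
\Ibc(Q)=\log|I+A_2+A_3|\le\log|I+A_*+A|
\le\Pi+\sum_{j=1}^m\log\Bigl(2-\frac1{1+\alpha_j}\Bigr)
\le\Pi+m\log(2-2^{-\Pi/m}).
\]
The last step applies the arithmetic--geometric mean inequality twice and uses $\prod_{j\le m}(1+\alpha_j)\le2^\Pi$. The function $\psi(R)=m\log(2^{1+R/m}-1)$ is increasing and satisfies $\psi(R)\ge R$. Hence $\Rcs\le\min\{\Ima(K),\psi(\Pi)\}\le\psi(\Rpdf)$, which is~\eqref{eq:pdf}.

For equality, consider the following channels:
\begin{equation}\label{eq:example}
G_{21}=\begin{bmatrix}gI_m&0\\0&0\end{bmatrix},\qquad
G_{31}=\begin{bmatrix}gI_m&0\\0&0\end{bmatrix},\qquad
G_{32}=\begin{bmatrix}h&0\\0&0\end{bmatrix},\qquad P=1,
\end{equation}
where $g,h\ge0$ are scalars. Here $I(U;Y_2|X_2)=I(U;Y_3|X_2)$ for every input distribution. It follows that $\Rpdf=\max I(X_1;Y_3|X_2)=m\log(1+g^2/m)$. For large $h$, $\Rcs=m\log(1+2g^2/m)=\psi(\Rpdf)$.

Finally, $\psi(R)\le\min(R+m,2R)$, with $\psi(R)-R\to m$ as $R\to\infty$ and $\psi(R)/R\to2$ as $R\to0$. This gives the two suprema.

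\section{Mixed Decode--Forward and Compress--Forward}\label{sec:mix}

\subsection{Achievability (Proof of Proposition~\ref{prop:mix})}

Draw one of finitely many modes at random. In the chosen mode, let $X_2\sim\CN(0,K_2)$ be independent of $X$ and let $X_1=JX_2+X$. Let $V_0$ consist of the index of the mode and, if the mode is coherent, of $X_2$. Put $U_0=(V_0,U)$. Let $\hat Y_2=\hat S$, computed from $S_2=Y_2-G_{21}JX_2$. This distribution has the form required in Proposition~\ref{prop:ceg}.

Given the mode, the two terms in~\eqref{eq:ceg} equal $R_1$ and $R_2$, and the two sides of~\eqref{eq:cegc} equal $b+\ell$ and $c$. Every mutual information in~\eqref{eq:ceg} and~\eqref{eq:cegc} is conditioned on the mode except $I(X_1,X_2;Y_3)$, which is at least its conditional version. Averaging over the modes proves the proposition.

\subsection{The Price of Noncoherent Transmission}

For $\lambda\in(0,1)$, we write $\mu=\lambda/(1-\lambda)$ throughout.

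\begin{lemma}\label{lem:coh}
Let $\lambda\le1/2$ and $K^0=\diag(K_1,K_2)$. Then
\[
\lambda\Ima(K)+(1-\lambda)\Idt(K_{1|2})\le\mu\Ima(K^0)+(1-\mu)\Idt(K_1).
\]
\end{lemma}

\begin{IEEEproof}
Put $\Sigma=I+G_{31}K_{1|2}G_{31}\herm$ and $\chi(A)=\log|\Sigma+A|-\log|\Sigma|$. On positive semidefinite matrices, $\chi$ is nondecreasing, concave, and subadditive, and $\chi(0)=0$. Let
\[
H_1=G_{31}JK_2^{1/2},\quad H_2=G_{32}K_2^{1/2},\quad P_j=H_jH_j\herm,\quad P_0=(H_1+H_2)(H_1+H_2)\herm .
\]
After subtracting $\log|\Sigma|$ from both sides, the claim reads
\begin{equation}\label{eq:chi}
\lambda\chi(P_0)\le\mu\chi(P_1+P_2)+(1-\mu)\chi(P_1).
\end{equation}
Since $1/\lambda=1+1/\mu$, the Cauchy--Schwarz inequality gives $\lambda P_0\preceq P_1+\mu P_2$. The weights $\lambda$ and $1-\mu$ are nonnegative and sum to at most one, so
\[
\lambda\chi(P_0)+(1-\mu)\chi(P_2)\le\chi(\lambda P_0+(1-\mu)P_2)\le\chi(P_1+P_2).
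\]
Combining this with $\chi(P_2)\ge\chi(P_1+P_2)-\chi(P_1)$ gives~\eqref{eq:chi}.
\end{IEEEproof}

Lemma~\ref{lem:coh} allows us to remove $G_{32}$ from the problem. In the setting of~\eqref{eq:test}, define
\begin{equation}\label{eq:Lambda}
\Lambda_\lambda(Q)=\sup_{U,T}\,\bigl[(1-\lambda)a(U)+(1-\mu)b-\mu\ell\bigr],
\end{equation}
where we impose $T=0$ if $\lambda\ge0.29$. The supremum may be restricted to $a(U)\ge0$, because replacing $U$ by a constant makes $a(U)$ zero and does not decrease $b$.

\begin{lemma}\label{lem:red}
Suppose that, for each $\lambda\in(0,1)$, the function $\Gamma_\lambda(Q)$ is nondecreasing in $Q$ and satisfies $\Gamma_\lambda(Q)\le\Lambda_\lambda(Q)+\delta$ for all $Q\succeq0$. Then
\begin{equation}\label{eq:red}
\Rmix+\delta\ge\inf_{0<\lambda<1}\,\sup_K\,\bigl[\lambda\Ima(K)+(1-\lambda)\Idt(K_{1|2})+\Gamma_\lambda(K_{1|2})\bigr].
\end{equation}
\end{lemma}

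\begin{IEEEproof}
Let $R>\Rmix$. The convex hull of the triples does not meet $(R,R,0)+\mathbb{R}_+^3$. Hence there are weights $w_j\ge0$, not all zero, such that $\sum_jw_jR_j\le(w_1+w_2)R$ for every mode. Since $G_{32}\neq0$, some mode has $R_3>0$, and so $w_1+w_2>0$. Normalize the weights to $(\lambda,1-\lambda,\kappa)$.

The coordinates $R_1,R_2$ are bounded above. By mixing the weights slightly with $(1/2,1/2,0)$, at the cost of an arbitrarily small increase in $R$, we may assume $0<\lambda<1$. Every mode then satisfies
\begin{equation}\label{eq:sep}
R\ge\lambda\Ima(K)+(1-\lambda)\bigl(\Idt(K_{1|2})+a(U)\bigr)+(1-\lambda-\kappa)b-(\lambda+\kappa)\ell+\kappa c .
\end{equation}

Suppose first that $\lambda\ge0.29$ or $\lambda+\kappa\le\mu$. Apply~\eqref{eq:sep} to coherent modes, with $T=0$ in the former case. Since $b,\ell\ge0$, we obtain for every $K$
\[
R\ge\lambda\Ima(K)+(1-\lambda)\Idt(K_{1|2})+\Lambda_\lambda(K_{1|2}).
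\]
Thus $R+\delta$ is at least the right side of~\eqref{eq:red}.

Otherwise, put $\mu'=\min(\lambda+\kappa,1)>\mu$ and $\lambda'=\mu'/(1+\mu')\in(\lambda,1/2]$. Apply~\eqref{eq:sep} to noncoherent modes with covariance $K^0$ and $a(U)\ge0$. If $\lambda+\kappa>1$, then $\lambda'=1/2$, so only $T=0$ is needed and $\kappa$ may be lowered to $1-\lambda$. In either case, substituting for $c$ and using $1-\lambda\ge1-\lambda'$ gives
\[
R\ge\mu'\Ima(K^0)+(1-\mu')\Idt(K_1)+\Lambda_{\lambda'}(K_1).
\]
Now use Lemma~\ref{lem:coh} and $\Lambda_{\lambda'}(K_1)+\delta\ge\Gamma_{\lambda'}(K_1)\ge\Gamma_{\lambda'}(K_{1|2})$. Again $R+\delta$ is at least the right side of~\eqref{eq:red}.
\end{IEEEproof}

\subsection{The Gap to the Cutset Bound (Proof of Theorem~\ref{thm:cs})}

In each dimension, the relay may either decode or compress. The better of the two is described by
\begin{equation}\label{eq:f}
f_\lambda(s)=\max\Bigl\{(1-\lambda)\log s,\;\max_{0\le\theta<1}\bigl[(1-\mu)\log(1+\theta s)+\mu\log(1-\theta)\bigr]\Bigr\},\qquad s\ge0,
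\end{equation}
where we impose $\theta=0$ if $\lambda\ge0.29$. Note that $f_\lambda\ge0$ and $f_\lambda(0)=0$.

\begin{lemma}\label{lem:spec}
Let $U$ be a linear function of $X$, and let $s_1,\ldots,s_{r_2}$ be the eigenvalues of $\Sigma_U=\Cov(G_{21}X|U,S_3)$. Then
\[
\Lambda_\lambda(Q)\ge(1-\lambda)a(U)+\sum_jf_\lambda(s_j).
\]
\end{lemma}

\begin{IEEEproof}
Rotate the relay's coordinates so that $\Sigma_U$ is diagonal, and put $O=G_{21}X$. Let $\mathcal D$ be the set of $j$ for which the first term in~\eqref{eq:f} is the strictly larger one at $s_j$, and let $U'=(U,O_{\mathcal D})$. Since $O-S_2$ has identity covariance,
\[
a(U')-a(U)=h(O_{\mathcal D}|U,S_3)-h(O_{\mathcal D}|U,S_2)\ge\sum_{j\in\mathcal D}\log s_j .
\]
Given $(U',S_3)$, the other coordinates of $O$ are still independent with variances $s_j$. Take $T=\diag(\theta_j)$, with $\theta_j=0$ on $\mathcal D$ and $\theta_j$ optimal in~\eqref{eq:f} elsewhere. Then $b=\sum_j\log(1+\theta_js_j)$ and $\ell=-\sum_j\log(1-\theta_j)$. Substituting $(U',T)$ in~\eqref{eq:Lambda} proves the lemma.
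\end{IEEEproof}

Both numerical constants come from the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:scalar}
Let $0<\lambda<1$.

\textup{(a)} For all $s\ge0$, $\;(1-\lambda)\log(1+s)\le f_\lambda(s)+0.71$.

\textup{(b)} For every $\nu\in(0,1]$, there are $\theta\in[0,1)$ and $\tau\ge1$ such that
\begin{align}
|\sqrt{1-\nu}\,z+\sqrt\nu\,z'|^2&\le\theta|z|^2+\tau|z'|^2&&\text{for all }z,z'\in\mathbb C,\label{eq:s1}\\
(1-\lambda)\log(1+\theta s)&\le f_\lambda(s)+(1-\lambda)\log\tau&&\text{for all }s\ge0,\label{eq:s2}\\
(1-\lambda)\log\tau+\lambda\log\nu&\le0.3.\label{eq:s3}
\end{align}
\end{lemma}

To prove Theorem~\ref{thm:cs}, fix $Q$. Let $U$ be a basis of the linear functionals of $X$ that are uncorrelated with $G_{31}X$ given $S_2$. These form a space of codimension at most $\rank G_{31}$, so $\rank\Sigma_U\le m$. Moreover, $I(U;S_3|S_2)=0$, and hence
\[
\Ibc(Q)=I(U;S_2)+I(X;S_3|U)+I(X;S_2|U,S_3)=\Idt(Q)+a(U)+\sum_j\log(1+s_j).
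\]
At most $m$ of the $s_j$ are nonzero. By Lemmas~\ref{lem:spec} and~\ref{lem:scalar}(a),
\[
\Gamma_\lambda(Q):=(1-\lambda)\bigl(\Ibc(Q)-\Idt(Q)\bigr)\le\Lambda_\lambda(Q)+0.71m .
\]
The difference $\Ibc(Q)-\Idt(Q)$ is the log-determinant of a Schur complement of $I+G_{*1}QG_{*1}\herm$, so it is nondecreasing in $Q$. Lemma~\ref{lem:red} applies, and the right side of~\eqref{eq:red} is at least $\Rcs$. This proves the theorem.

\section{The Upper Bound}\label{sec:ub}

\subsection{The Converse (Proof of Proposition~\ref{prop:ub})}

The proof combines the auxiliary variable of~\cite{EGN} with a coupling of the kind used in~\cite{BWO}. The coupling rests on the triangular transport argument of Talagrand~\cite{Tal}; see also~\cite{Rioul}.

\begin{lemma}\label{lem:knothe}
Let $N=(N_1,\ldots,N_r)$ be standard, with $I(N;\Theta)<\infty$ and with a positive conditional density given $\Theta$. There is a function $\tilde N$ of $(N,\Theta)$ that is standard and independent of $\Theta$, such that $\E(N\tilde N\herm)$ is lower triangular and its $j$th diagonal entry has real part at least $2^{-I(N_j;\Theta,N^{j-1})/2}$.
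\end{lemma}

\begin{IEEEproof}
List the real and imaginary parts of the entries of $\sqrt2N$, in order, as $n_1,\ldots,n_{2r}$. Given $(\Theta,n^{k-1})$, write $n_k=\psi_k(\tilde n_k)$, where $\psi_k$ is the increasing map that carries the real standard normal law to the conditional law of $n_k$. Then $\tilde n_k$ is standard normal and independent of $(\Theta,n^{k-1})$. Hence the $\tilde n_k$ are independent of each other and of $\Theta$, and $\E(n_l\tilde n_k)=0$ for $l<k$.

The map $\psi_k$ is locally absolutely continuous. Gaussian integration by parts, Jensen's inequality, and a change of variables give
\[
\E(n_k\tilde n_k)=\E\psi_k'(\tilde n_k)\ge2^{\E\log\psi_k'(\tilde n_k)}=2^{-I(n_k;\Theta,n^{k-1})}.
\]
Assemble $\sqrt2\tilde N$ from the $\tilde n_k$. The real part of the $j$th diagonal entry is the average of $\E(n_k\tilde n_k)$ over $k=2j-1,2j$, which is at least their geometric mean.
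\end{IEEEproof}

Fix a code of length $n$, and let $K$ be the time average of the second moment matrix of $(X_{1i},X_{2i})$. Put
\[
V_i=(Y_2^{i-1},Y_{3,i+1}^n),\qquad\Theta_i=(M,V_i),\qquad\tilde X_i=X_{1i}-JX_{2i}.
\]
The average second moment of $\tilde X_i$ is $K_{1|2}$.

\emph{The first term.} Since $Z_{2i}$ is independent of $(M,Y_2^{i-1})$,
\[
I(Y_2^n;Y_3^n|M)\ge\sum_iI(Z_{2i};Y_{3,i+1}^n|M,Y_2^{i-1})=\sum_iI(Z_{2i};\Theta_i).
\]
Also $I(M,Y_2^n;Y_3^n)=h(Y_3^n)-h(Z_3^n)\le n\Ima(K)$. Thus the terms $I(Z_{2i};\Theta_i)$ are finite, and
\begin{equation}\label{eq:c1}
I(M;Y_3^n)\le n\Ima(K)-\sum_iI(Z_{2i};\Theta_i).
\end{equation}

Given $(M,Y_2^i)$, the density of $Y_{3,i+1}^n$ is a mixture of shifted Gaussian densities. By Bayes' rule, $Z_{2i}$ has a positive density given $\Theta_i$. Let $\tilde N_i$ be obtained from $(Z_{2i},\Theta_i)$ by Lemma~\ref{lem:knothe}, and put $\bar\Omega=n^{-1}\sum_i\E(Z_{2i}\tilde N_i\herm)$. This matrix is triangular, and $\|\bar\Omega\|\le1$ by the Cauchy--Schwarz inequality. Applying the arithmetic--geometric mean inequality to each diagonal entry, and then the chain rule, gives
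\[
|\bar\Omega\bar\Omega\herm|\ge2^{-n^{-1}\sum_iI(Z_{2i};\Theta_i)} .
\]
Write $\bar\Omega=\Omega\Upsilon$ with $0\prec\Omega\preceq I$ and $\Upsilon$ unitary. Then~\eqref{eq:c1} yields
\begin{equation}\label{eq:c2}
n^{-1}I(M;Y_3^n)\le\Ima(K)+2\log|\Omega|.
\end{equation}

\emph{The second term.} Fix $W$ with $\|W\|<1$, and let $N_i'\sim\CN(0,I-WW\herm)$ be independent of everything else. Put
\[
Z_{3i}'=W\Upsilon\tilde N_i+N_i',\qquad S_{2i}=G_{21}\tilde X_i+Z_{2i},\qquad S_{3i}=G_{31}\tilde X_i+Z_{3i}' .
\]
Both $Z_{3i}$ and $Z_{3i}'$ are standard and independent of $\Theta_i$. Moreover, $X_{2i}$ is a function of $V_i$, and $\tilde X_i$ is a function of $\Theta_i$. Hence $I(M;Y_{ji}|V_i)=I(M;S_{ji}|V_i)$ for $j=2,3$. By telescoping,
\begin{align*}
I(M;Y_3^n)-I(M;Y_2^n)&=\sum_i\bigl[I(M;V_i,Y_{3i})-I(M;V_i,Y_{2i})\bigr]\\
&=\sum_i\bigl[I(M;S_{3i}|V_i)-I(M;S_{2i}|V_i)\bigr]\\
&\le\sum_iI(M;S_{3i}|S_{2i},V_i)\;\le\;\sum_i\bigl[h(S_{3i}|S_{2i})-h(N_i')\bigr].
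\end{align*}
The last step holds because $(S_{2i},\Theta_i)$ determines $\tilde X_i$ and $\tilde N_i$. Adding $I(M;Y_2^n)\le\sum_i[h(S_{2i})-h(Z_{2i})]$, we obtain
\[
I(M;Y_3^n)\le\sum_i\bigl[h(S_{2i},S_{3i})-h(Z_{2i})-h(N_i')\bigr].
\]

The vector $\tilde X_i$ is uncorrelated with $Z_{2i}$ and $Z_{3i}'$, and $n^{-1}\sum_i\E(Z_{3i}'Z_{2i}\herm)=W\Upsilon\bar\Omega\herm=W\Omega$. So the average second moment of $(S_{2i},S_{3i})$ is the first matrix in~\eqref{eq:Phi}, with $Q=K_{1|2}$. The Gaussian maximum entropy bound and the concavity of the log-determinant give $n^{-1}I(M;Y_3^n)\le\Phi(K_{1|2},\Omega)$, since $W$ was arbitrary. Together with~\eqref{eq:c2} and Fano's inequality, this proves the proposition.

\subsection{The Gap to the Upper Bound (Proof of Theorem~\ref{thm:main})}\label{sec:round}

We show that, for all $\lambda\in(0,1)$, $Q$, and $\Omega$,
\begin{equation}\label{eq:goal}
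2\lambda\log|\Omega|+(1-\lambda)\Phi(Q,\Omega)\le(1-\lambda)\Idt(Q)+\Lambda_\lambda(Q)+0.3m .
\end{equation}
This is enough. Indeed, put
\[
\Gamma_\lambda(Q)=\sup_\Omega\bigl[2\lambda\log|\Omega|+(1-\lambda)(\Phi(Q,\Omega)-\Idt(Q))\bigr].
\]
This function is nondecreasing in $Q$, again by monotonicity of Schur complements. The right side of~\eqref{eq:red} is at least $\Rub$, so~\eqref{eq:goal} and Lemma~\ref{lem:red} prove the theorem.

We work in the setting of~\eqref{eq:test}, with $X$ standard. For a Gaussian vector $V$, let $\Psi(V)=I(V;S_2)+I(X;S_3|V)$.

\emph{Step 1: The bound as partial decode--forward with a known part of the noise.}
Write $Z_2=\Omega N+(I-\Omega^2)^{1/2}B$, with $N$ and $B$ independent and standard. Then $I(B;Z_2)=-2\log|\Omega|$. Regard $\xi=(X,B)$ as the input of a channel with outputs $\Omega^{-1}S_2$ and $S_3$, whose noises are $N$ and $Z_3$. If $\E(Z_3N\herm)=W$, the expression in braces in~\eqref{eq:Phi} equals $I_W(\xi;S_2,S_3)+2\log|\Omega|$.

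By Lemma~\ref{lem:enh}, there is $V=F\xi$ with $\dim\ker F\le\rank G_{31}$ such that
\begin{equation}\label{eq:step1}
2\lambda\log|\Omega|+(1-\lambda)\Phi(Q,\Omega)\le(1-\lambda)\Psi(V)-I(B;Z_2).
\end{equation}
The right side does not depend on $W$, and from now on $Z_3$ is independent of everything else.

\emph{Step 2: Reduction to $m$ noise coordinates.}
The projection of $\ker F$ to the coordinates of $B$ is a subspace of dimension $k\le\min(r_2,\rank G_{31})\le m$. Split $B$ into its coordinates $B'$ in this subspace and $B''$ in the orthogonal complement. Then $V$ determines $B''$. So $V$ is equivalent to $(V',B'')$ for some linear function $V'$ of $(X,B')$. We have
\[
I(X;S_3|V)=I(X;S_3|V'),\qquad I(B'';S_2|V')\le I(B'';X,B',Z_2)=I(B'';Z_2|B').
\]
Hence the right side of~\eqref{eq:step1} is at most $(1-\lambda)\Psi(V')-I(B';Z_2)$.

Using the singular value decomposition of $\E(Z_2B'^{\mathsf H})$, rotate $B'$ and the relay's coordinates so that the entries of $B'$ are
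\[
B_j=\sqrt{1-\nu_j}\,Z_{2,j}+\sqrt{\nu_j}\,D_j,\qquad j=1,\ldots,k,
\]
where $(D_1,\ldots,D_k)$ is standard and independent of $(X,Z_2,Z_3)$. Then $I(B';Z_2)=-\sum_j\log\nu_j$, and $\nu_j\in(0,1]$ because this quantity is finite. Therefore
\begin{equation}\label{eq:step2}
2\lambda\log|\Omega|+(1-\lambda)\Phi(Q,\Omega)\le(1-\lambda)\Psi(V')+\sum_{j=1}^k\log\nu_j .
\end{equation}

\emph{Step 3: Removing the noise coordinates one at a time.}
A real sender does not know the $B_j$. We replace each of them either by a compressed relay observation or by a further decoded functional.

Let $(\theta_j,\tau_j)$ be given by Lemma~\ref{lem:scalar}(b) for $\nu_j$, and put $\hat S_j=\sqrt{\theta_j}S_{2,j}+\sqrt{1-\theta_j}\hat Z_j$. A \emph{state of level $j$} is a pair $(V,\Jc)$, where $V$ is a linear function of $(X,B_1,\ldots,B_j)$ and $\Jc\subseteq\{j+1,\ldots,k\}$. In such a state, the noise in $(S_3,\hat S_\Jc)$ is independent of $(X,B_1,\ldots,B_j)$. Its value is
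\[
\Psi(V,\Jc):=I(V;S_2)+I(X;S_3,\hat S_\Jc|V)=I(X;S_3,\hat S_\Jc)+I(V;S_2)-I(V;S_3,\hat S_\Jc).
\]
We claim that every state of level $j\ge1$ satisfies at least one of
\begin{align}
\Psi(V,\Jc)+\log\nu_j&\le\Psi(\tilde V,\Jc\cup\{j\}),\label{eq:alt1}\\
\Psi(V,\Jc)+\log\nu_j&\le\Psi(\tilde V,\Jc)+\log\tau_j,\label{eq:alt2}
\end{align}
for some linear function $\tilde V$ of $(X,B_1,\ldots,B_{j-1})$.

If $V$ does not involve $B_j$, then~\eqref{eq:alt2} holds with $\tilde V=V$. Otherwise, row operations bring $V$ to the form $(V^-,B_j+\zeta)$, where $V^-$ and $\zeta$ are linear in $(X,B_1,\ldots,B_{j-1})$. Let $g_j$ be the $j$th row of $G_{21}$, and define the functional $\varphi$ by $\zeta=\sqrt{1-\nu_j}\,g_jX+\sqrt{\nu_j}\,\varphi$. Then
\[
B_j+\zeta=\sqrt{1-\nu_j}\,S_{2,j}+\sqrt{\nu_j}\,(D_j+\varphi).
\]
Put $\mathcal Y=(S_3,\hat S_\Jc,V^-)$ and
\[
\sigma=\Var(g_jX|\mathcal Y),\qquad p=\Var(\varphi|\mathcal Y),\qquad q=\Var(\varphi|S_2,V^-).
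\]
The variable $B_j$ is independent of $(\zeta,\mathcal Y)$, and $D_j$ is independent of $(\varphi,S_2,V^-)$. Using~\eqref{eq:s1} on the estimation errors,
\begin{equation}\label{eq:ratio}
\Psi(V,\Jc)-\Psi(V^-,\Jc)+\log\nu_j
=\log\frac{\nu_j\Var(B_j+\zeta|\mathcal Y)}{\Var(B_j+\zeta|S_2,V^-)}
\le\log\frac{1+\theta_j\sigma+\tau_jp}{1+q}.
\end{equation}

If $q>0$, the last ratio is at most $\max(1+\theta_j\sigma,\,\tau_jp/q)$. On the other hand,
\[
\Psi(V^-,\Jc\cup\{j\})-\Psi(V^-,\Jc)=\log(1+\theta_j\sigma),\qquad
\Psi((V^-,\varphi),\Jc)-\Psi(V^-,\Jc)=\log(p/q).
\]
So either~\eqref{eq:alt1} holds with $\tilde V=V^-$, or~\eqref{eq:alt2} holds with $\tilde V=(V^-,\varphi)$.

If $q=0$, then $\varphi$ is a linear function of $V^-$, because $(X,B')$ has a nonsingular covariance given $S_2$. In that case $p=0$, and~\eqref{eq:ratio} gives~\eqref{eq:alt1} with $\tilde V=V^-$. This proves the claim.

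Apply the claim for $j=k,\ldots,1$, starting from $(V',\emptyset)$. We obtain a linear function $U$ of $X$ alone and a set $\Jc\subseteq\{1,\ldots,k\}$ such that
\begin{equation}\label{eq:step3}
\Psi(V')+\sum_{j=1}^k\log\nu_j\le\Psi(U,\Jc)+\sum_{j\le k,\,j\notin\Jc}\log\tau_j .
\end{equation}

\emph{Step 4: Comparison with the mixed scheme.}
Let $T$ be diagonal, with entries $\theta_j$ on $\Jc$ and zero elsewhere. Then
\[
\Psi(U,\Jc)=\Idt(Q)+a(U)+\log|I+T\Sigma_U|.
\]
Fiedler's inequality~\cite{Fiedler} states that the determinant of a sum of two Hermitian matrices is at most the largest product of the sums of their eigenvalues, over all pairings. Apply it to $\Sigma_U^{-1}+T$, using continuity if $\Sigma_U$ is singular. For a suitable ordering of the eigenvalues $s_j$ of $\Sigma_U$, it gives $|I+T\Sigma_U|\le\prod_{j\in\Jc}(1+\theta_js_j)$. By~\eqref{eq:s2}, $f_\lambda\ge0$, and Lemma~\ref{lem:spec},
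\begin{equation}\label{eq:step4}
(1-\lambda)\Psi(U,\Jc)\le(1-\lambda)\Idt(Q)+\Lambda_\lambda(Q)+(1-\lambda)\sum_{j\in\Jc}\log\tau_j .
\end{equation}
Combining~\eqref{eq:step2}, \eqref{eq:step3}, and~\eqref{eq:step4}, the left side of~\eqref{eq:goal} is at most
\[
(1-\lambda)\Idt(Q)+\Lambda_\lambda(Q)+\sum_{j=1}^k\bigl[(1-\lambda)\log\tau_j+\lambda\log\nu_j\bigr].
\]
By~\eqref{eq:s3}, the sum is at most $0.3k\le0.3m$. This proves~\eqref{eq:goal} and Theorem~\ref{thm:main}.

\subsection{Looseness of the Cutset Bound (Proof of Theorem~\ref{thm:loose})}

The upper estimate follows from Theorem~\ref{thm:cs}. For the lower estimate, use the channel~\eqref{eq:example} with $g>0$. Let $\mathcal K$ be the compact convex set of pairs $(K,Q)$ with $K$ feasible, $Q\succeq0$, and $K\succeq\diag(Q,0)$. The last condition is equivalent to $Q\preceq K_{1|2}$. Put
\[
L(h)=\max_{(K,Q)\in\mathcal K}\bigl[\tfrac13\Ima(K)+\tfrac23\Ibc(Q)\bigr].
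\]

We first choose $h$ so that $\Rcs\ge L(h)$. Consider the set of $h\ge0$ for which some maximizer has $\Ima\le\Ibc$, and the set for which some maximizer has $\Ima\ge\Ibc$. By compactness, both sets are closed, and they cover $[0,\infty)$. The first contains $h=0$, where we may take $K_{12}=0$ and $Q=K_1$. The second contains all large $h$, since $L(h)\to\infty$ while $\Ibc$ is bounded.

Hence some $h$ lies in both sets. For this $h$ the maximizers form a convex set, so one of them has $\Ima=\Ibc$. Thus $\Rcs\ge L(h)$.

Next we bound $\Rub$. Fix $K$ and $\Omega$. Let $Q=K_{1|2}$, and let $Q_0$ be its leading $m\times m$ block. Let $\Omega_1$ consist of the first $m$ rows of $\Omega$, and let $\Omega_0=(\Omega_1\Omega_1\herm)^{1/2}$ have eigenvalues $\omega_j\in(0,1]$. Fischer's inequality gives $|\Omega|\le\prod_j\omega_j$.

Put $w=1/\sqrt3$, and let $W$ be $w\Omega_0^{-1}\Omega_1$ padded with zero rows. The leading $m\times m$ block of $W\Omega$ is $w\Omega_0$, and $|I-WW\herm|=(1-w^2)^m$. By Fischer's inequality again, the first determinant in~\eqref{eq:Phi} is at most
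\[
\begin{vmatrix}g^2Q_0+I&g^2Q_0+w\Omega_0\\g^2Q_0+w\Omega_0&g^2Q_0+I\end{vmatrix}
=|2g^2Q_0+I+w\Omega_0|\,|I-w\Omega_0|\le|2g^2Q_0+2I|\prod_j(1-w\omega_j).
\]
Now $\log|2g^2Q_0+2I|=\Ibc(Q+I/(2g^2))$. Adding $I/(2g^2)$ to $K_1$ and then dividing the whole matrix $K$ by $1+t_1/(2g^2)$ gives a feasible covariance. The division lowers $\Ima$ and $\Ibc$ by at most $\epsilon_g=r_3\log(1+t_1/(2g^2))$. Therefore
\[
\tfrac13\bigl(\Ima(K)+2\log|\Omega|\bigr)+\tfrac23\Phi(Q,\Omega)
\le L(h)+\epsilon_g+\frac23\sum_{j=1}^m\log\frac{\omega_j(1-w\omega_j)}{1-w^2}.
\]
Each ratio in the sum is at most $1/(4w(1-w^2))=(3/4)^{3/2}$. It follows that $C\le\Rub\le\Rcs+\epsilon_g-m\log(4/3)$. Letting $g\to\infty$ completes the proof.

\appendix[Proof of Lemma~\ref{lem:scalar}]

Write $s=2^y$ and $x(y)=\log(1+2^{-y})$. Let $H$ be the binary entropy function, and put
\[
\eta(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda,\qquad
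\gamma(s,\theta)=(1-\mu)\log(1+\theta s)+\mu\log(1-\theta).
\]

\emph{1) The switching point.}
If $\lambda\ge0.29$, set $y_*=0$, $s_*=1$, and $\theta_*=0$. If $\lambda<0.29$, then $\mu<0.41$. In this case let $y_*>0$ be the unique root of
\begin{equation}\label{eq:root}
x(y_*)=H(\mu)+(\mu-\lambda)y_*,
\end{equation}
and set $s_*=2^{y_*}$ and $\theta_*=1-\mu(1+1/s_*)\in(0,1-\mu)$. Then $\theta_*$ maximizes $\gamma(s_*,\cdot)$, and
\begin{equation}\label{eq:tie}
\gamma(s_*,\theta_*)=(1-\mu)y_*+x(y_*)-H(\mu)=(1-\lambda)y_* .
\end{equation}
In both cases $f_\lambda(s_*)=(1-\lambda)y_*$. Define
\[
\tau(\theta)=\begin{cases}
\theta+1/s_*,&\theta_*\le\theta\le1,\\[0.3em]
\tau(\theta_*)\bigl(\frac{1-\theta_*}{1-\theta}\bigr)^{\mu},&0\le\theta<\theta_* .
\end{cases}
\]

\emph{2) Inequality~\eqref{eq:s2} holds with $\tau=\tau(\theta)$ for all $\theta\in[0,1]$.}
For $s\ge s_*$, we have $f_\lambda(s)\ge(1-\lambda)\log s$ and $(1+\theta s)/s\le(1+\theta s_*)/s_*$. So it suffices to consider $s\le s_*$. If $\lambda\ge0.29$, the claim follows from $1+\theta s\le\tau(\theta)$.

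Let $\lambda<0.29$. For $\theta\le\theta_*$,
\begin{align*}
(1-\lambda)\log(1+\theta s)-\gamma(s,\theta)
&=(\mu-\lambda)\log\frac{1+\theta s}{1-\theta}-\lambda\log(1-\theta)\\
&\le(\mu-\lambda)\log\frac{1+\theta_*s_*}{1-\theta_*}-\lambda\log(1-\theta)=(1-\lambda)\log\tau(\theta).
\end{align*}
The last equality uses~\eqref{eq:tie} and $(1-\lambda)\mu=\lambda$. The case $\theta\ge\theta_*$ reduces to $\theta=\theta_*$, because
\[
\frac{1+\theta s}{1+\theta_*s}\le\frac{1+\theta s_*}{1+\theta_*s_*}=\frac{\tau(\theta)}{\tau(\theta_*)} .
\]
Taking $s=0$ in~\eqref{eq:s2} also shows that $\tau(\theta)\ge1$.

\emph{3) Proof of part (a).}
By the case $\theta=1$, it suffices to show that $(1-\lambda)x(y_*)\le0.71$. This is clear for $\lambda\ge0.29$. For $\lambda<0.29$, suppose instead that $x_*=x(y_*)>0.71(1+\mu)$.

The inverse function $y=-\log(2^x-1)$ is convex, vanishes at $x=1$, and is less than $0.654$ at $x=0.71$. Hence $y_*\le2.26(1-x_*)\le2.26(0.29-0.71\mu)$. Since $\mu-\lambda\le\mu^2$,
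\[
(\mu-\lambda)y_*\le2.26\cdot\frac4{27}\cdot\frac{0.29^3}{0.71^2}<0.017 .
\]
Also $H(\mu)\le0.71\mu+\log(1+2^{-0.71})<0.71\mu+0.689$. Then~\eqref{eq:root} gives $x_*<0.71\mu+0.706$, a contradiction.

\emph{4) Reduction of part (b) to one variable.}
For $\nu=1$, take $\theta=0$ and $\tau=1$. The function
\[
\nu(\theta)=\frac{\tau(\theta)(1-\theta)}{\tau(\theta)-\theta}
\]
is continuous on $[0,1]$, with $\nu(0)=1$ and $\nu(1)=0$. So each $\nu\in(0,1)$ equals $\nu(\theta)$ for some $\theta\in(0,1)$. With $\tau=\tau(\theta)$ we have $(1-\nu)/\theta+\nu/\tau=1$, and~\eqref{eq:s1} follows from the Cauchy--Schwarz inequality.

The left side of~\eqref{eq:s3} equals
\[
(1-\lambda)\log\tau+\lambda\log(1-\theta)-\lambda\log(1-\theta/\tau).
\]
On $[0,\theta_*]$, the sum of the first two terms is constant. The ratio $\theta/\tau$ is proportional to $\theta(1-\theta)^\mu$, which increases up to $1/(1+\mu)\ge\theta_*$. So we may assume $\theta\ge\theta_*$. The expression then equals $\log(\theta+1/s_*)+\lambda\log(s_*(1-\theta))$. Its maximum over all $\theta\in(-1/s_*,1)$ is $d_1(\lambda,y_*)$, where
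\[
d_1(\lambda,y)=(1+\lambda)x(y)+\lambda y-\eta(\lambda).
\]
It remains to prove that $d_1(\lambda,y_*)\le0.3$.

\emph{5) The numerical bound.}
We have
\[
\partial_yd_1=\frac{\lambda s-1}{1+s},\qquad\partial_\lambda d_1=\log\frac{\lambda(1+s)}{1+\lambda},
\]
so $d_1$ is nonincreasing in each variable where $\lambda s\le1$. For $\lambda\ge0.29$, this gives $d_1(\lambda,0)\le d_1(0.29,0)<0.2982$.

Let $\lambda<0.29$. By~\eqref{eq:root}, $d_1$ agrees at $y_*$ with
\[
d_2(\lambda,y)=H(\mu)+\mu y+\lambda x(y)-\eta(\lambda),
\]
which is increasing in $y$. Moreover $\lambda s_*\le1$, because $x(y_*)\ge H(\mu)\ge2\mu\ge\log(1+\lambda)$. Considering $y\le y_*$ and $y\ge y_*$ separately, we obtain
\begin{equation}\label{eq:either}
d_1(\lambda,y_*)\le\max\{d_1(\lambda,y),d_2(\lambda,y)\}\qquad\text{for every }y .
\end{equation}

Put $r=1/\lambda-2$. For $\lambda\le0.2$ and $y\ge0$, we have $r\ge3$ and $x(y)+y\ge1$, so
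\[
\partial_\lambda d_2=\frac{\log r+y}{(1-\lambda)^2}+x(y)-\log(r+3)\ge1-\log(1+3/r)\ge0 .
\]
On each of the following intervals, it is therefore enough to evaluate $d_1$ at the left endpoint and $d_2$ at the right endpoint. The entries are rounded up.
\[
\begin{array}{c|c|c|c}
\text{range of }\lambda&s=2^y&d_1\text{ at the left}&d_2\text{ at the right}\\\hline
(0,\,0.10]&4.5&0.2896&0.2899\\
{}[0.10,\,0.15]&2&0.2601&0.2941\\
{}[0.15,\,0.18]&1.5&0.2929&0.2933
\end{array}
\]

For $\lambda\in[0.18,0.29]$, use~\eqref{eq:either} with $y=3.8(0.29-\lambda)$. Put $\beta=3.8\ln2\in(2.63,2.64)$ and $v=s/(1+s)\ge1/2$. Along this line,
\begin{align*}
(\ln2)\,d_1''&=\frac1{\lambda(1+\lambda)}-2v\beta+(1+\lambda)v(1-v)\beta^2,\\
(\ln2)\,d_2''&=\frac{2\ln r-r-3-2/r-1.42\beta}{(1-\lambda)^3}+2(1-v)\beta+\lambda v(1-v)\beta^2+\frac1{\lambda(1+\lambda)} .
\end{align*}
The first expression is a quadratic in $\beta$ whose discriminant is nonpositive, since $\lambda s\le1$. Thus $d_1$ is convex on the line. Its values at the endpoints are less than $0.2994$ and $0.2982$.

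In the second expression, $2\ln r\le r$ shows that the first term is less than $-12$. The next two terms sum to less than $3.2$, and the last is less than $4.8$. Thus $d_2$ is concave on the line. Its values at $\lambda=0.235$, $0.240$, and $0.245$ are $0.29839$, $0.29874$, and $0.29863$, each to within $10^{-5}$. The middle value is the largest, so concavity gives
\[
d_2\le2(0.29875)-0.29838<0.2992
\]
on the whole line. Hence the right side of~\eqref{eq:either} is less than $0.3$ in every case, which completes the proof.

\end{document}
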